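\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\def\vf{\varphi}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{\textbf{Uniqueness of three-dimensional accelerating black holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all regular Euclidean solutions of AdS$_3$ gravity that fill a flat torus and contain the domain wall of the three-dimensional C-metric. At every temperature and every tension $0<\mu<1$, the accelerating BTZ black hole is the only one. No symmetry is assumed, and the bulk and the two-sided wall may have any topology. The same holds for any number of parallel walls with distinct tensions. We also prove that no wormhole connects tori carrying one defect each. Consequently there is no Hawking-Page transition at fixed tension, and the black hole that was known to dominate a finite list of solutions at high temperature has no regular competitor at any temperature.
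\end{abstract}

\tableofcontents

\section{Introduction}

In four dimensions the C-metric describes black holes accelerated by cosmic strings \cite{KW}. Its three-dimensional version \cite{Astorino,XMZ,AGS},
\begin{equation}
ds^2=\frac{1}{a^2(x-y)^2}\left[-a^2P(y)dt^2+\frac{dy^2}{P(y)}+\frac{dx^2}{Q(x)}\right],
\end{equation}
comes in three classes, according to the quadratic polynomials $P$ and $Q$. The string is now a domain wall that reaches the conformal boundary, where it defines a line defect. The Euclidean action was computed in \cite{ACDG}, the boundary entropy of the wall was identified in \cite{TL1}, and rotating solutions were recently constructed in \cite{BGM}.

Tian and Lai \cite{TL2} formulated the thermodynamics in the Fefferman-Graham (FG) gauge. They compared the free energies of several fillings of a flat torus and found that the Class II$_+$ black hole dominates at high temperature. This leaves two questions. First, the tension is not fixed in that comparison, although it is a coupling in the action and labels the defect. Second, all the competitors come from an ansatz. In pure gravity the torus fillings are known to be solid tori \cite{MW}, but the argument fails with a wall. The wall has its own degrees of freedom \cite{BMP}, the stress tensor need not be constant, and the bulk is no longer a quotient of $\mathbb H^3$. The closest classification that we know, by Bachas and Papadopoulos \cite{BP}, treats static walls between two interfaces. Nothing in these works excludes saddles that depend on Euclidean time, walls with handles, or complicated bulk topologies.

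In this work we exclude all of them for positive subcritical tension. The idea is to compare the walls with area-minimizing surfaces anchored on circles parallel to the defects. The renormalized area of these surfaces is concave in the position of the circle, and its slopes at the two ends are bounded by the tilts of the walls. The junction condition makes the tilts cancel around the torus, so every inequality must be an equality. We borrow the variational theory of renormalized area from Alexakis and Mazzeo \cite{AM}, the distance argument of Frankel \cite{Frankel}, and the way of proving concavity used for isoperimetric profiles \cite{BavardPansu}. Our test function follows the method of radial test functions (see \cite{BC}) and is modelled on the monotonicity formula of Brendle and Hung \cite{BH}.

The paper is organized as follows. In section 2 we set up the problem, state the theorem and expand the walls in the FG gauge. In section 3 we study the minimizing surfaces, and in section 4 we prove uniqueness. In section 5 we give the phase diagram at fixed tension. The auxiliary results are proved in the appendices.

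\section{Walls of fixed tension}

\subsection{The boundary value problem}

We set the AdS radius to one and normalize the tension as in \cite{TL2,Takayanagi}. Let $N$ be the bulk cut open along the walls. Each wall gives two boundary components of $N$, which we call its \emph{faces}. Up to terms at infinity the action is
\begin{equation}\label{action}
I=-\frac{1}{16\pi G_N}\int_N\sqrt g\,(R+2)-\frac1{8\pi G_N}\sum_{\text{walls}}\int\sqrt h\,(K^++K^--2\mu),
\end{equation}
where $K^\pm_{ab}$ are the extrinsic curvatures of the two faces for the normals pointing out of $N$. On shell $N$ is hyperbolic, the two faces have the same metric $h$, and
\begin{equation}\label{israel}
K^+_{ab}+K^-_{ab}=2\mu h_{ab}.
\end{equation}
In orthonormal components the Gauss equation gives
\begin{equation*}
\det K^+=\det K^-=4\mu^2-2\mu\tr K^++\det K^+ .
\end{equation*}
Hence both faces have constant mean curvature,
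\begin{equation}\label{cmc}
\tr K^\pm=2\mu,\qquad \mu\equiv\tanh\rho .
\end{equation}
By the Codazzi equation, $K^\pm_{ab}-\mu h_{ab}$ is then the real part of a holomorphic quadratic differential. It vanishes for the C-metric, but not for a general wall.

The conformal boundary is a finite union of flat tori. Each carries one or more \emph{defects}, which are parallel closed geodesics labelled by tensions $0<\mu_j<1$. The defects cut a torus into annuli with coordinates
\begin{equation}
w=\tau+i\vf,\qquad \tau\sim\tau+\beta,\qquad 0\le\vf\le L_A .
\end{equation}
Neighbouring annuli are glued with a constant shift of $\tau$, so the torus need not be rectangular.

By a \emph{saddle} we mean a real solution on an orientable manifold without closed components, with the following properties.
\begin{itemize}
\item There are finitely many walls. They are disjoint, connected, two-sided and properly embedded, with constant tensions in $(0,1)$. Exactly one wall ends on each defect, and it has the tension of that defect. Closed walls are allowed.
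\item $N$ is smoothly conformally compact, with corners where the faces meet the edges of the annuli transversally. The isometry between two faces extends smoothly to infinity, where it is the given gluing of the annuli.
\end{itemize}
Near an annulus the metric has the FG form \cite{Banados}
\begin{equation}\label{FG}
ds^2=\frac1{z^2}\Big(dz^2+d\tau^2+d\vf^2-z^2\re(\cT dw^2)+O(z^4)\Big),
\end{equation}
where $\cT(w)$ is proportional to the stress tensor. It is holomorphic in the annulus and smooth up to the edges. A wall of positive tension leans beyond the edge by $O(z)$, and we continue the coordinates and $\cT$ smoothly into that region.

\subsection{The accelerating black hole}

With $\kappa=2\pi/\beta$, write $\mathbb H^3$ as
\begin{equation}\label{H3}
ds^2=dr^2+\kappa^2\sinh^2r\,d\tau^2+\kappa^2\cosh^2r\,d\vf^2,\qquad\vf\in\mathbb R .
\end{equation}
To an annulus between defects with parameters $\rho$ and $\rho'$ we assign the slab
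\begin{equation}\label{slab}
\cosh r\,\sinh\kappa\vf\ge-\sinh\rho,\qquad \cosh r\,\sinh\kappa(\vf-L_A)\le\sinh\rho' .
\end{equation}
Its faces lie at distances $\rho$ and $\rho'$ outside the totally geodesic planes $\vf=0$ and $\vf=L_A$, so each obeys $K_{ab}=\mu h_{ab}$ with its own tension. Gluing the slabs cyclically, with the prescribed shifts of $\tau$, gives a saddle that we call the \emph{accelerating black hole}. For one defect and no shift it is the Euclidean C-metric black hole pulled by a wall.

\begin{theorem}
Consider a saddle for which one of the following holds:
\begin{itemize}
\item[(a)] no wall ends on more than one defect;
\item[(b)] every boundary torus carries exactly one defect.
\end{itemize}
Then the saddle is a disjoint union of accelerating black holes, one for each torus.
\end{theorem}

Condition (a) is automatic if there is a single defect, or if the tensions are pairwise distinct. In these cases, and in case (b), the hypothesis concerns only the boundary data.

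\subsection{Tilt of a wall: FG expansion}

Let $\gamma_\vf$ be the boundary circle at fixed $\vf$. Consider a graph $\vf=X(\tau,z)$ that is smooth up to $z=0$ and ends on $\gamma_{\vf_0}$. Let $n$ be its unit normal towards increasing $\vf$, and let $\Pi=\nabla n$ and $H=\tr\Pi$. In orthonormal components $\Pi=z\bar\Pi-\bar n(z)$, where bars refer to the metric $z^2g$.

A term $b_1z$ in $X$ gives $H\to2b_1/\sqrt{1+b_1^2}$ at $z=0$. If $b_1=0$, a term $b_2z^2$ gives $H=2b_2z+O(z^2)$. Therefore $H=O(z^2)$ implies
\begin{equation}\label{graph}
X=\vf_0+u(\tau)z^3+O(z^4).
\end{equation}
We call $u$ the \emph{tilt}. For any graph of this form, \eqref{FG} gives, in the orthonormal frame along $(\partial_\tau,\partial_z)$,
\begin{equation}\label{Pi}
\Pi=z^2\begin{pmatrix}3u&-\im\cT\\-\im\cT&-3u\end{pmatrix}+O(z^3).
\end{equation}
In particular $H=O(z^3)$.

Now let $W$ be a face ending on an edge. Its principal curvatures are $\mu\pm s$, and $s=O(z)$ by smoothness. Near infinity, push $W$ a distance $\rho$ into $N$ along its normals. The resulting surface $W^\rho$ is smooth up to the same edge, and a point at height $z$ is moved to height $z\cosh\rho\,(1+O(z))$. The principal curvatures of $W^\rho$ are
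\begin{equation}
\frac{\pm s}{1-\mu^2\mp\mu s},
\end{equation}
and their sum is $O(s^2)=O(z^2)$. So $W^\rho$ has the form \eqref{graph}, and we define the tilt $u_W$ of the face to be that of $W^\rho$. Since $(1-\mu^2)\cosh^2\rho=1$, equation \eqref{Pi} for $W^\rho$ gives
\begin{equation}\label{Kwall}
K-\mu h=\mp z^2\begin{pmatrix}3u_W&-\im\cT\\-\im\cT&-3u_W\end{pmatrix}+O(z^3)
\end{equation}
on $W$. The upper sign holds at the left edge $\vf=0$ and the lower sign at the right edge.

On either face $|\partial_\tau|_h=z^{-1}(1+O(z))$, so the two heights agree at leading order under the gluing. The $\tau\tau$ component of \eqref{israel} then says that
\begin{equation}\label{match}
\text{the two faces at a defect have the same tilt.}
\end{equation}

\section{Area-minimizing surfaces}

We treat the two cases of the theorem together. In case (a), let $A$ be any one annulus. In case (b), choose a positive side for each wall, orient $\vf$ on each torus so that the left edge lies on a positive face, and rescale the tori by constants so that all annuli have the same width. Then let $A$ be the union of all annuli.

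In both cases \emph{the faces that end on the left edge of $A$ end nowhere else}. We call them the left faces. In case (b), $\gamma_\vf$ denotes the union of the circles at position $\vf$, and $\oint$ runs over all of them.

\subsection{Renormalized area}

Call a smooth, properly embedded surface $\Sigma$ in the interior of $N$ \emph{admissible} for $\vf\in[0,L_A]$ if
\begin{itemize}
\item it has the form \eqref{graph} near $\gamma_\vf$ and has no other ends;
\item it separates the left faces, together with the part of $A$ to the left of $\gamma_\vf$, from the rest of the boundary of the compactified $N$.
\end{itemize}
Such surfaces exist, since this part of the boundary can be pushed slightly inwards. Define
\begin{equation}
\mathcal A(\Sigma)=\lim_{\epsilon\to0}\Big[\text{Area}(\Sigma\cap\{z\ge\epsilon\})-\frac1\epsilon\oint d\tau\Big],\qquad J(\vf)=\inf_\Sigma\mathcal A(\Sigma).
\end{equation}
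In Appendix \ref{app:plateau} we show that $J$ is continuous and that the infimum is attained by a minimal surface $\Sigma_\vf$. These surfaces cannot approach the walls, as we prove in Appendix \ref{app:distance}.

\begin{lemma}\label{lem:dist}
The distance from $\Sigma_\vf$ to a face of tension $\tanh\rho$ is at least $\rho$.
\end{lemma}

Near infinity, $\Sigma_0$ must therefore lie to the right of the surface $W^\rho$ at the left edge. Likewise $\Sigma_{L_A}$ lies to the left of the one at the right edge. Comparing the expansions \eqref{graph} gives the pointwise inequalities
\begin{equation}\label{tiltineq}
u_{\Sigma_0}\ge u_{\rm left},\qquad u_{\Sigma_{L_A}}\le u_{\rm right},
\end{equation}
where $u_{\rm left}$ and $u_{\rm right}$ are the tilts of the faces at the two edges of $A$.

\subsection{First and second variation}

Fix $\Sigma=\Sigma_\vf$ and put $p(\tau)=\re\cT(\tau+i\vf)$. By \eqref{FG} and \eqref{graph}, the induced metric and the normal component $f_0$ of $\partial_\vf$ are
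\begin{equation}\label{induced}
ds^2_\Sigma=\frac{dz^2+(1-pz^2)d\tau^2+O(z^4)}{z^2},\qquad f_0=\frac1z\Big(1+\frac{pz^2}2+O(z^4)\Big).
\end{equation}
It follows that the Jacobi operator $\cL=\Delta-2+|\Pi|^2$ satisfies $\cL f_0=O(z^3)$.

Let $f$ be a smooth function on $\Sigma$ that equals $f_0$ near infinity. Choose a family of admissible surfaces $\Sigma(s)$ with initial normal velocity $f$, which near infinity is the translation $\vf\to\vf+s$. At the two ends of the interval only one sign of $s$ is allowed. The function $\alpha(s)=\mathcal A(\Sigma(s))$ obeys
\begin{equation}\label{support}
\alpha(s)\ge J(\vf+s),\qquad\alpha(0)=J(\vf).
\end{equation}
The translation preserves the cutoff $z=\epsilon$. The boundary term in the first variation of area is the flux of $\partial_\vf$ through the cutoff circle, which tends to $-\lim\oint z^{-2}\partial_zX\,d\tau$. Thus (compare \cite{AM})
\begin{equation}
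\alpha'(s)=-3\oint u_\Sigma\,d\tau+\int_{\Sigma(s)}H f_s\,dA ,
\end{equation}
where $f_s$ is the normal velocity at time $s$. The last integrand is smooth up to $z=0$, because $H=O(z^3)$. The tilt does not depend on $s$, and at $s=0$ we have $H=0$ and $\partial_sH=-\cL f$. Therefore
\begin{equation}\label{variations}
\alpha'(0)=-3\oint u_\Sigma\,d\tau,\qquad\alpha''(0)=B(f)\equiv-\int_\Sigma f\cL f\,dA .
\end{equation}
If $f=f_0$ outside a compact domain $\Omega$ with outward conormal $\nu$, then
\begin{equation}\label{B}
B(f)=\int_\Omega\big(|\nabla f|^2+(2-|\Pi|^2)f^2\big)-\int_{\partial\Omega}f_0\,\partial_\nu f_0-\int_{\Sigma\setminus\Omega}f_0\cL f_0 .
\end{equation}
This formula extends $B$ to locally Lipschitz $f$, and by approximation the infimum of $B$ is unchanged. The form $B$ is a sum over the components of $\Sigma$. We set $f=0$ on closed components and ignore them from now on.

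\subsection{Concavity}

The following inequality is proved in Appendix \ref{app:test}. It holds for every genus and any number of boundary circles.

\begin{lemma}\label{lem:test}
Let $\Omega$ be a compact connected orientable surface with smooth nonempty boundary and Gauss curvature $-1-\eta$, where $\eta\ge0$. Let $\ell_0$ and $k_0$ be the length and the total geodesic curvature of $\partial\Omega$. There is a Lipschitz function $F$, with $F=1$ on $\partial\Omega$ and $F\ge e^{-\dist(\cdot,\partial\Omega)}$, such that
\begin{equation}
\int_\Omega\big(|\nabla F|^2+(2-\eta)F^2\big)\le\Phi(\ell_0,k_0),\qquad
\Phi(\ell,k)=\begin{cases}2\ell-k,&k\le\ell,\\ \ell^2/k,&k\ge\ell .\end{cases}
\end{equation}
\end{lemma}

Take a component $\Sigma'$ of $\Sigma$. By the Gauss equation, $\eta=|\Pi|^2/2$ on it. Let $\Omega\subset\Sigma'$ be the compact domain bounded by the curves $f_0=1/\epsilon$, for small $\epsilon$. Put $f=F/\epsilon$ in $\Omega$ and $f=f_0$ outside. Every point of $\Omega$ is within distance $\log(1/\epsilon)+C$ of $\partial\Omega$, so $f\ge e^{-C}$ with $C$ independent of $\epsilon$.

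By \eqref{induced}, the geodesic curvature $k_g$ of $\partial\Omega$ and the normal derivative of $f_0$ are
\begin{equation}
k_g=1+pz^2+O(z^4),\qquad\partial_\nu\log f_0=1-pz^2+O(z^4).
\end{equation}
The stress tensor cancels in their sum. Since $\ell_0$ is of order $1/\epsilon$, we have $k_0-\ell_0=O(\epsilon)$. Hence $\Phi(\ell_0,k_0)$ differs from $2\ell_0-k_0$ by at most $(k_0-\ell_0)^2/k_0=O(\epsilon^3)$, and
\begin{equation}
\Phi(\ell_0,k_0)-\int_{\partial\Omega}\partial_\nu\log f_0=\int_{\partial\Omega}(2-k_g-\partial_\nu\log f_0)+O(\epsilon^3)=O(\epsilon^3).
\end{equation}
The last term of \eqref{B} is $O(\epsilon)$. Lemma \ref{lem:test} therefore bounds the contribution of $\Sigma'$ to $B$ by $O(\epsilon)-\frac12\int_\Omega|\Pi|^2f^2$. Letting $\epsilon\to0$,
\begin{equation}\label{key}
\inf_f B_{\Sigma'}(f)\le-\frac{e^{-2C}}2\int_{\Sigma'}|\Pi|^2\le0 .
\end{equation}

By \eqref{support} and \eqref{key}, for every $\delta>0$ the continuous function $J$ is touched from above at each interior point by a smooth function with second derivative less than $\delta$. So $J(\vf)-\delta\vf^2$ minus a linear function cannot have an interior minimum, and $J(\vf)-\delta\vf^2$ is concave. Letting $\delta\to0$, we conclude that \emph{$J$ is concave}.

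\section{Uniqueness}

\subsection{Balance of the tilts}

Use \eqref{support} and \eqref{variations} at the two ends of the interval. Together with \eqref{tiltineq} and concavity they give
\begin{equation}\label{chain}
\begin{split}
-3\oint u_{\rm left}\,d\tau&\ge-3\oint u_{\Sigma_0}\,d\tau\ge J'(0^+)\\
&\ge J'(L_A^-)\ge-3\oint u_{\Sigma_{L_A}}d\tau\ge-3\oint u_{\rm right}\,d\tau .
\end{split}
\end{equation}
So the integrated tilt cannot decrease across an annulus. By \eqref{match} it does not change across a defect. In case (a), going once around the torus forces equality in \eqref{chain} for every annulus. In case (b), the two ends of \eqref{chain} are equal directly by \eqref{match}.

Hence $J$ is linear, and \eqref{tiltineq} holds with equality at every point. Moreover $\alpha'(0)=J'$ for every $\vf\in[0,L_A]$, including the endpoints. Then \eqref{support} gives
\begin{equation}\label{stable}
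B(f)\ge0\quad\text{for all } f \text{ and all }\vf .
\end{equation}
By \eqref{key}, each component of each $\Sigma_\vf$ is totally geodesic and has $\inf B_{\Sigma'}=0$. Equation \eqref{Pi} now shows that $u_{\Sigma_\vf}=0$ and that $\im\cT=0$ on every $\gamma_\vf$. There are two consequences.

First, the holomorphic function $\cT$ is a real constant $p$ on each annulus.

Second, $u_{\rm left}=u_{\rm right}=0$. By \eqref{Kwall}, the holomorphic quadratic differential of each face vanishes along its ideal boundary. Indeed, its components in coordinates smooth at infinity are $O(z)$. By Schwarz reflection it vanishes identically. Thus every face that reaches infinity has $K_{ab}=\mu h_{ab}$.

\subsection{Topology}

For constant real $\cT=p$, the FG expansion is exactly
\begin{equation}\label{const}
ds^2=\frac1{z^2}\Big(dz^2+\big(1-\tfrac12pz^2\big)^2d\tau^2+\big(1+\tfrac12pz^2\big)^2d\vf^2\Big).
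\end{equation}
Take $0<\vf<L_A$. A totally geodesic surface is determined near infinity by its ideal boundary, so $\Sigma_\vf$ is there the surface of constant $\vf$. Its circles of constant $z$ are orbits of a Killing field. Their length $\ell$ and total geodesic curvature $k$ obey
\begin{equation}\label{kl}
k^2-\ell^2=2p\beta^2 .
\end{equation}

A component $\Sigma'$ is a conformally compact hyperbolic surface. If it is not a disc, each of its ends is a funnel bounded by a closed geodesic of some length $b>0$, and $k^2-\ell^2=-b^2$. Then $p=-b^2/(2\beta^2)$, and
\begin{equation}
f_0=\frac1z+\frac{pz}2=\frac b\beta\sinh\sigma ,
\end{equation}
where $\sigma$ is the distance from that geodesic. Define $f$ by this formula on all of each funnel, and set $f=0$ on the convex core. It solves $\cL f=0$ away from the closed geodesics and vanishes on them, so $B_{\Sigma'}(f)=0$. For a compactly supported $\psi\ge0$ that is positive on these geodesics, the kink of $f$ gives
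\begin{equation}
B_{\Sigma'}(f+\delta\psi)=-2\delta\sum_{\text{funnels}}\frac b\beta\int_{\sigma=0}\psi+O(\delta^2)<0
\end{equation}
for small $\delta>0$. This contradicts $\inf B_{\Sigma'}=0$.

So $\Sigma'$ is the hyperbolic plane. Then $k^2-\ell^2=4\pi^2$, and \eqref{kl} gives $p=\kappa^2/2$. With $e^r=2/(\kappa z)$, the metric \eqref{const} becomes \eqref{H3}. The surfaces $W^\rho$ are totally geodesic and end on the edges, so they are the planes $\vf=0$ and $\vf=L_A$. A neighbourhood of each annulus in $N$ is therefore isometric to the corresponding neighbourhood in the slab \eqref{slab}. To make this global we use a lemma proved in Appendix \ref{app:ball}.

\begin{lemma}\label{lem:ball}
Let $Y$ be a complete connected hyperbolic manifold of dimension $d=2$ or $3$, whose boundary is empty or mean convex. If $Y$ has an end isometric to the exterior of a ball in $\mathbb H^d$, then $Y=\mathbb H^d$.
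\end{lemma}

A face that reaches the annulus is complete, has constant curvature $-1/\cosh^2\rho$, and has an end isometric to the exterior of a disc. By Lemma \ref{lem:ball}, after rescaling, it is a whole plane. Since $K_{ab}=\mu h_{ab}$, Gaussian normal coordinates identify a collar of this face with a collar of the face of the slab.

We can therefore attach, along the two faces adjacent to the annulus, the two regions of $\mathbb H^3$ that were removed in \eqref{slab}. The component of $N$ becomes a complete hyperbolic manifold with an end isometric to the exterior of a ball. Any remaining boundary is mean convex by \eqref{cmc}. By Lemma \ref{lem:ball} this manifold is $\mathbb H^3$, so the component of $N$ is exactly the slab.

This applies to every annulus. An isometry between hyperbolic planes is fixed by its boundary values, so the slabs are glued as in section 2.2. They make up all components of the bulk that reach infinity, and there are no others. This proves the theorem. \hfill$\square$

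\section{The phase diagram}

Consider one torus, with a single defect or with defects of distinct tensions. Let $T=1/\beta$, let $L$ be the total width of the annuli, and let $c=3/(2G_N)$. By the theorem only one action has to be evaluated, and it is the familiar one \cite{ACDG,TL2,Takayanagi}.

On shell, \eqref{action} equals $(\text{Vol}-\sum_j\mu_j\text{Area}_j)/4\pi G_N$. The regions $0\le\vf\le L_A$, with the usual terms at infinity, give the BTZ value $-\pi cLT/6$. Each wall adds two layers of thickness $\rho$ over a plane of area $\mathcal A_0$. They contribute
\begin{equation}
\text{Vol}-\mu\,\text{Area}=\mathcal A_0\Big(2\int_0^\rho\cosh^2\sigma\,d\sigma-\tanh\rho\cosh^2\rho\Big)=\rho\,\mathcal A_0 .
\end{equation}
The power divergence is removed by a counterterm on the defect, and the finite part of $\mathcal A_0$ is $-2\pi$. The free energy is therefore
\begin{equation}\label{free}
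\mathfrak F=-\frac{\pi c}6LT^2-\frac{cT}3\sum_j\arctanh\mu_j .
\end{equation}
What is new is that \eqref{free} is the free energy of the \emph{only} saddle, for all $T>0$. This has three consequences.

\paragraph{There is a single phase.} At fixed tensions \eqref{free} is analytic in $T$, and no other saddle can take over. Thermal AdS and the other $SL(2,\mathbb Z)$ images of the black hole have no counterpart with these defects, even if the walls are allowed to bend or to acquire handles. The shifts of $\tau$, which are the Euclidean analogue of the shifted identification in \cite{BGM}, produce no further saddles and do not enter \eqref{free}.

\paragraph{Classes II$_+$ and I$_{\rm rapid}$ form one family.} With $\kappa=2\pi T$, the tensions of these solutions in the parametrization of \cite{TL2} are
\begin{equation}
\mu^2_{{\rm II}_+}=\frac{\kappa^2-1}{\kappa^2\coth^2(\pi LT)-1},\qquad
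\mu^2_{{\rm I}_{\rm rapid}}=\frac{\kappa^2+1}{\kappa^2\coth^2(\pi LT)+1}.
\end{equation}
By the theorem both are the solution \eqref{slab}, with free energy \eqref{free}.\footnote{For Class I$_{\rm rapid}$ the sign of the last term of \eqref{free} agrees with the Smarr relation of \cite{TL2}. It is opposite to the sign in the free energy displayed in section 4 there.} A constant rescaling of the boundary changes $\kappa$ at fixed $LT$. Using it, the first class covers $0<\mu<\tanh\pi LT$ and the second covers $\tanh\pi LT<\mu<1$. The bound $T>1/2\pi$ for Class II$_+$ thus reflects a normalization, and the transitions in \cite{TL2} compare solutions with different defects.

\paragraph{The classical partition function factorizes.} By case (b), tori with one defect each are never connected by a saddle, whatever their moduli and tensions. This includes the case of equal tensions, where a single wall could run from one torus to another.

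\medskip
The hypothesis of the theorem cannot simply be dropped. Take two antipodal defects of equal tension on one torus. Cutting thermal AdS along a diameter and inserting two layers of thickness $\rho$ gives a second saddle, whose wall joins the two defects. Such solutions lead to the phase transitions studied in \cite{BP}.

\section{Conclusions and Outlooks}

We have shown that the accelerating black hole is the unique regular filling of a flat torus with one wall of tension $0<\mu<1$, or with parallel walls of distinct tensions. This replaces the comparison of a few C-metrics by a classification with no assumption of symmetry or topology. It also excludes wormholes between tori with one defect each.

Several cases are not covered. For negative tension the faces are not mean convex and cease to be barriers, so the proof does not apply to Class II$_-$. One-sided walls, and walls that join two defects of the same torus, remove the homological condition of section 3. If the theory contains point particles on which a wall can end, the accelerating particles of Class I become allowed and may dominate at low temperature. Finally, the theorem concerns real saddles and says nothing about complex or off-shell contributions to the path integral.

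\appendix

\section{Existence of the minimizers}\label{app:plateau}

We follow Anderson's construction \cite{Anderson}, with the walls as additional barriers. Truncate $N$ at $z=\epsilon$. The faces and the cutoff surface are strictly mean convex, and they meet at the interior angle $\pi/2+\arcsin\mu+o(1)<\pi$. Hence the curve at position $\vf$ on the cutoff surface bounds an area-minimizing surface in the prescribed homology class. It is smooth and embedded \cite{HS}, and by the maximum principle its interior does not touch the boundary.

Near any point at infinity, including a corner, $N$ is a subset of the upper half-space. Hemispheres disjoint from $\gamma_\vf$ are barriers there. They confine the part of the surface with $z<z_0$ to the region $|\vf'-\vf|\le Cz^2$ over $\gamma_\vf$. Comparison with a fixed smooth family of competitors then gives
\begin{equation}\label{areabound}
\text{Area}(\Sigma\cap\{z\ge\delta\})\le C/\delta .
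\end{equation}
The constants $C$ and $z_0$ do not depend on $\epsilon$ or $\vf$. A subsequence converges as $\epsilon\to0$ to a smooth area-minimizing surface $\Sigma_\vf$ that obeys the same bounds and is disjoint from the faces.

We now use the boundary regularity theorem, which is local. An area-minimizing boundary in $\mathbb H^3$ asymptotic to a smooth embedded curve is, near that curve, a single graph that is smooth up to infinity \cite{HL,Tonegawa} (see also section 2.3 of \cite{AM}). Thus $\Sigma_\vf$ has the form \eqref{graph} and is admissible. Two admissible surfaces can be joined at $z=\epsilon$ by a strip of area $O(\epsilon)$. So $\Sigma_\vf$ also minimizes $\mathcal A$, as in Proposition 5.1 of \cite{AM}.

For continuity, let $\chi(z)$ be a cutoff supported in $z<z_0$ and equal to one near $z=0$. Flow $\Sigma_\vf$ by $\chi\partial_\vf$ for a short time $s$, with $\vf+s\in[0,L_A]$. The walls lean outwards at order $z$, so for small $z_0$ the image stays in $N$ and is admissible. By \eqref{FG} the flow changes area elements by a factor $1+O(|s|z^2)$, and by \eqref{areabound} the integral $\int_{z<z_0}z^2dA$ is uniformly bounded. Hence $J(\vf+s)\le J(\vf)+C'|s|$ uniformly, and $J$ is Lipschitz.

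\section{Distance from the walls}\label{app:distance}

We prove Lemma \ref{lem:dist}. Let $S_i$ range over the faces and the surface $\Sigma_\vf$, and assign $\rho=0$ to the latter. Then $S_i$ has mean curvature $2\tanh\rho_i$. We claim that the distances in $N$ obey
\begin{equation}
d_{ij}\equiv\dist(S_i,S_j)\ge\rho_i+\rho_j\qquad(i\ne j).
\end{equation}
Suppose not, and among the finitely many violating pairs choose one with the smallest $d=d_{ij}$.

Near infinity two of these surfaces either diverge, or they are $\Sigma_\vf$ and a face with the same ideal boundary. In the second case their separation tends to the $\rho$ of that face, by \eqref{graph}. So $d$ is attained by a path between two finite points. If the path touched a third face $S_l$, then $d_{il}$ and $d_{lj}$ would be smaller than $d$. These pairs would not be violating, and we would have $d\ge\rho_i+2\rho_l+\rho_j$, a contradiction. The path is therefore a geodesic in the interior of $N$, orthogonal to $S_i$ and $S_j$.

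Vary it by $\psi(t)E_a$, where $E_1,E_2$ are parallel orthonormal normal fields, keeping the endpoints on the two surfaces. The sum of the two second variations is nonnegative:
\begin{equation}
0\le\int_0^d(\psi'^2+\psi^2)\,dt-\psi(0)^2\tanh\rho_i-\psi(d)^2\tanh\rho_j .
\end{equation}
For $\psi=\cosh(t-\rho_i)$ the right side is $\psi(d)^2\big[\tanh(d-\rho_i)-\tanh\rho_j\big]$. This gives $d\ge\rho_i+\rho_j$, a contradiction.

\section{The test function}\label{app:test}

We prove Lemma \ref{lem:test}. Let $t$ be the distance from $\partial\Omega$, with maximum $t_*$, and let $\Omega_t$ be the set where the distance exceeds $t$. Let $\ell(t)$ be the length of the level set and $e(t)\ge0$ the integral of $\eta$ over it. Define
\begin{equation}
k(t)=2\pi\chi(\Omega)+\int_{\Omega_t}(1+\eta).
\end{equation}
Then $k(0)=k_0$ by Gauss-Bonnet, and $k'=-(\ell+e)$ almost everywhere by the coarea formula.

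We use the theory of parallel curves of Fiala, Hartman and Shiohama-Tanaka (\cite{Hartman}, chapter 4 of \cite{SST}; see section 2 of \cite{BH}). It states that $\ell(t)-Ct$ is nonincreasing for some $C$. It also states that, for almost every $t$, the domain $\Omega_t$ has piecewise smooth boundary and
\begin{equation}
\ell'(t)\le-2\pi\chi(\Omega_t)-\int_{\Omega_t}(1+\eta).
\end{equation}
For $t<t_*$, each component of $\Omega\setminus\Omega_t$ has at least two boundary circles, one on $\partial\Omega$ and one on $\partial\Omega_t$. So $\chi(\Omega\setminus\Omega_t)\le0$ and $\chi(\Omega_t)\ge\chi(\Omega)$. Therefore $\ell'\le-k$ almost everywhere, and the singular part of $d\ell$ is nonpositive.

Put $y=\ell/k$ if $k>\ell$, and $y=1$ otherwise. Then $0\le y\le1$. The function $\Phi$ is Lipschitz, and for $\ell>0$ it is $C^1$ with
\begin{equation}
\Phi=2y\ell-y^2k\ge0,\qquad\partial_\ell\Phi=2y\ge0,\qquad\partial_k\Phi=-y^2 .
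\end{equation}
Take $F=\exp\big(-\int_0^ty\big)$, which is at least $e^{-t}$. Since $\Phi$ is nondecreasing in $\ell$, the singular part of $d(F^2\Phi)$ is nonpositive. Almost everywhere,
\begin{equation}
\begin{split}
-\frac d{dt}\big(F^2\Phi\big)&\ge F^2\big[2y\Phi+2yk-y^2(\ell+e)\big]\\
&=F^2\big[y^2\ell+2\ell-y^2e\big]\ \ge\ F^2\big[y^2\ell+2\ell-e\big].
\end{split}
\end{equation}
The equality holds both when $y=1$ and when $yk=\ell$. Integrate over $0<t<t_*$ and drop the nonnegative value of $F^2\Phi$ at the upper end. By the coarea formula the right side integrates to $\int_\Omega\big(|\nabla F|^2+(2-\eta)F^2\big)$, which proves the lemma.

\section{Filling in a ball}\label{app:ball}

We prove Lemma \ref{lem:ball}. Following the inward normal geodesics of the sphere, extend the given isometry to a local isometry from $\{R>R_0\}\subset\mathbb H^d$ to $Y$, where $R$ is the distance from the centre. By completeness we can decrease $R_0$ until it reaches zero or the image first touches $\partial Y$.

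At a first contact with $R_0>0$, the exterior of the sphere lies locally in $Y$ and is tangent to $\partial Y$. The outward mean curvature of $\partial Y$ is then at most $-(d-1)\coth R_0<0$, which is excluded. So $R_0$ reaches zero.

Near the centre the map is a local isometry from a connected punctured ball into a hyperbolic chart. It is thus the restriction of one isometry, and it extends over the centre, whose image is an interior point. We obtain a local isometry $\mathbb H^d\to Y$. Since $\mathbb H^d$ is complete, it is a covering. It is injective on the exterior of a ball, and any isometric image of that exterior meets it. Hence there is no nontrivial deck transformation, and $Y=\mathbb H^d$.

\end{document}
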